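# Optimal Tests for Rational Bubbles under Non-stationary Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rational bubble is an unobserved nonnegative price component that grows in expectation at the interest rate $r$ and may collapse in any way. We determine when it can be detected from $T$ prices if volatility is unrestricted under the null hypothesis. When the drift of the fundamental is known, we construct a test that uses standard normal critical values and is consistent against all persistent rational bubbles with a bounded one-period growth factor. For small $r$, it attains the exact asymptotic minimax power, and Evans's periodically collapsing bubble is least favourable. When the drift is unknown, detection has a sharp threshold at $r=T^{-1/4}$ on the polynomial scale. We also prove that the supremum ADF tests with a fixed minimum window fraction are inconsistent against Evans's bubble.

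**Keywords:** Rational bubble; Periodically collapsing bubble; Time-varying volatility; Minimax power; Time transformation

**JEL Codes:** C12, C22, G12

## 1 Introduction

This paper asks whether a rational bubble can be detected when neither its collapse mechanism nor the volatility of the price is known. The present value model gives
$$
y_t=f_t+B_t,\qquad B_t\ge0,\qquad E_{t-1}B_t=(1+r)B_{t-1},\tag{1}
$$
where only the price $y_t$ is observed. Diba and Grossman (1988) proposed to look for the bubble $B_t$ with unit root tests. Evans (1991) showed by simulation that these tests miss bubbles that collapse and restart. Phillips, Wu and Yu (2011) and Phillips, Shi and Yu (2015) responded with the supremum ADF (SADF) test and its generalization (GSADF).

Much subsequent work makes these tests robust to changing volatility. Harvey et al. (2016) used the wild bootstrap, Harvey, Leybourne and Zu (2019, 2020) used weighted least squares and signs, and Harvey et al. (2024) rescaled the increments. Kurozumi, Skrobotov and Tsarev (2020), whose paper is our starting point, obtained a pivotal test by transforming time. Sarkar and Wells (2026) allowed persistent stochastic volatility. Skrobotov (2023) surveys the field.

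The power theory in these papers replaces (1) by an autoregression whose root changes at fixed dates. Performance against (1) itself has been examined mainly by simulation, as in Monschang and Wilfling (2021). The closest work to ours is Astill et al. (2025), who point out this mismatch and base a test on an unobserved components model. To our knowledge, no test has been shown to detect (1) uniformly over collapse mechanisms, and no bound on the attainable power is available.

We provide both. The table summarizes our results for bubbles that stay above a fixed level $b>0$, when the fundamental has unit volatility. Here $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Each entry is the best limiting power that a test of level $\alpha$ can guarantee against all such bubbles.

| Interest rate | Drift of $f_t$ known | Drift of $f_t$ bounded but unknown |
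|---|---|---|
| $r=\theta/(b\sqrt T)$ | $\Phi(\theta-z_\alpha)$ | $\alpha$ |
| $r=T^{-\gamma}$, $1/4<\gamma<1/2$ | $1$ | $\alpha$ |
| $r=T^{-\gamma}$, $0<\gamma<1/4$, or $r$ fixed | $1$ | $1$ |

The value $\Phi(\theta-z_\alpha)$ is the power of the one-sided Gaussian test for a drift of $rb$ per period. Thus the expected growth of the bubble can be recovered in full, even when collapses remove it from the observed price change.

Several ingredients come from earlier work. Stopping when accumulated variance reaches a preset level follows Lai and Siegmund (1983) and is a form of the time transformation of Cavaliere and Taylor (2008). Rescaling by estimated volatility follows Beare (2018). Weights that decrease with the level are used for random coefficient models by Horváth and Trapani (2023). Testing a martingale hypothesis through trading gains appears in Takeuchi, Takemura and Kumon (2009) and Ramdas and Wang (2024). Lemma 1 below is a self-normalized inequality of the kind in Bercu and Touati (2008), and Lemma 2 uses the excess growth identity of Fernholz (2002).

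Section 2 states the model. Sections 3 and 4 treat known and unknown drift. Section 5 examines the supremum ADF tests, and Section 6 concludes. All proofs are in the Appendix.

## 2 Model and Assumptions

We observe $y_0,\dots,y_T$. All processes are adapted to a filtration $(\mathcal F_t)$, which may contain unobserved variables, and may change with $T$. We write $E_{t-1}$ for expectation given $\mathcal F_{t-1}$. The constant $K\ge3$ is fixed and is not used by the tests. The tests use one tuning sequence $k=k_T\to\infty$ with $k=T^{o(1)}$, such as $k=\log T$.

**Assumption 1 (no bubble).** $\Delta y_t=m_t+\sigma_te_t$, where $m_t$ and $\sigma_t\ge0$ are predictable and
$$
E_{t-1}e_t=0,\qquad E_{t-1}e_t^2=1,\qquad E_{t-1}e_t^4\le K.\tag{2}
$$

Let $\mathcal N_T(\mu)$ be the set of such processes with $m_t\le\mu$ for all $t$. No bound or smoothness is imposed on $\sigma_t$. The usual null hypothesis $m_t=0$, $\sigma_t=\omega(t/T)$ belongs to $\mathcal N_T(0)$. So do martingales satisfying (2) with GARCH effects, leverage or explosive volatility.

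**Assumption 2 (rational bubble).** $y_t=f_t+B_t$, where $B_0\ge0$, $B_t=(1+R_t)B_{t-1}$ and, for a number $r>0$,
$$
-1\le R_t\le k,\qquad \rho_t:=E_{t-1}R_t\ge r .
$$

Model (1) has $\rho_t=r$. The timing, size and frequency of collapses are arbitrary, and so is the dependence between $B$ and $f$. The leading example is
$$
B_t=b+\xi_t\{(1+r)B_{t-1}-b\},\qquad B_0=b,\tag{3}
$$
where the $\xi_t$ are independent, equal to $1/\pi$ with probability $\pi$ and to $0$ otherwise. This is the collapsing regime of Evans (1991) without multiplicative noise, and a restarting version of Blanchard and Watson (1982). We call it Evans's bubble.

**Remark 1.** Some restriction on upward jumps is necessary. A bubble with $R_t=rT^2$ with probability $T^{-2}$, and $R_t=0$ otherwise, satisfies (1) but stays constant over the sample with probability tending to one. For fixed $r$, Evans's lognormal shocks can be accommodated by taking $k=\exp\{(\log T)^{2/3}\}$. Replacing $R_t$ by $R_t\wedge k$ then changes $\rho_t$ by $o(1)$ and changes the sample with probability $o(1)$.

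## 3 Testing When the Drift of the Fundamental Is Known

After subtracting the known drift, the null hypothesis is $\mathcal N_T(0)$. Under (1) the price has conditional drift $rB_{t-1}$. This drift need not show in $y_T-y_0$, because collapses offset it. We therefore reduce the weight of an increment whenever the price has recently run up.

For an integer $j$, define the run-up
$$
D_t(j)=y_t-\min_{(t-j)^+\le s\le t}y_s .
$$
Put $H=\sqrt T/k^9$, $\ell=\lfloor T/k^{37}\rfloor$, $n=\lfloor T/k^3\rfloor$, and
$$
w_t=\frac{H}{\max\{H,D_t(\ell)\}},\qquad u_t=w_{t-1}\Delta y_t .
$$
For $t<n$ let $\hat\sigma_t=k$. For $t\ge n$ let $\hat\sigma_t$ be the point of $[1/k,k]$ nearest to $(n^{-1}\sum_{s=t-n+1}^tu_s^2)^{1/2}$. Define
$$
X_t=\frac{u_t}{\hat\sigma_{t-1}\sqrt T},\qquad S_t=\sum_{s\le t}X_s,\qquad V_t=\sum_{s\le t}X_s^2,
$$
and let $t^*=\inf\{t\le T:V_t\ge1-1/k\}$, with $\inf\emptyset=\infty$. The test $\varphi_T$ equals one, and rejects, if either of the following holds.

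- **(R1)** $t^*\le T$, $\max_{t\le t^*}|X_t|\le1/k$ and $S_{t^*}>z_\alpha$.
- **(R2)** $S_t\ge k$ and $V_t\le2$ for some $t\le T$.

The test needs no bootstrap and uses neither $r$ nor a model of the bubble.

**Theorem 1.** $\displaystyle\limsup_{T\to\infty}\ \sup_{\mathcal N_T(0)}E\varphi_T\le\alpha$.

To study power we add the following conditions.

**Assumption 3.** (a) $\Delta f_t=\sigma_te_t$, where (2) holds, $\sigma_t$ is predictable, $K^{-1}\le\sigma_t\le K$, and $\sum_{t>j}E|\sigma_t-\sigma_{t-j}|\le K\sqrt{jT}$ for every $j$. (b) $B_0\le H/4$ and $rT\ge k^{50}$.

Part (a) allows breaks, trends and diffusive stochastic volatility with leverage. Since $k$ may grow arbitrarily slowly, part (b) can be met whenever $B_0=o(\sqrt T)$ and $rT\to\infty$.

We measure the strength of the bubble by
$$
\theta_T=\frac1T\sum_{t=1}^T\min\Big\{\frac{\sqrt T\rho_tB_{t-1}}{\sigma_t},\sqrt k\Big\},\qquad
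G_t=\sum_{s\le t}\frac{\rho_sB_{s-1}}{H+B_{s-1}} .
$$
Apart from truncation, $\theta_T$ is $\sqrt T$ times the average ratio of the bubble's drift to the fundamental's volatility. The quantity $G_T$ also registers short episodes in which the bubble is large. Let $Z_T=T^{-1/2}\sum_{t\le T}e_t$, which is asymptotically standard normal by the martingale central limit theorem.

**Theorem 2.** For every $\epsilon>0$, uniformly over all processes satisfying Assumptions 2 and 3,

(i) $P(\varphi_T=0,\ G_T\ge2k^{11})\to0$;

(ii) $P(\varphi_T=0,\ Z_T+\theta_T>z_\alpha+\epsilon)\to0$.

By (ii), the limiting power is at least $\Phi(\theta-z_\alpha)$ whenever $\theta_T\ge\theta-o_p(1)$. By (i), for fixed $r$ the test is consistent against every bubble that exceeds some fixed $b>0$ during a positive fraction of the sample. It is also consistent against a single episode in which $B_t\ge H$ for $4k^{11}/r$ periods.

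The reason that no model of collapses is needed is that a nonnegative process cannot be very volatile without losing value. Lemma 2 uses this to bound the weighted quadratic variation of the bubble by its weighted drift. The weights make that variation negligible while retaining the drift.

The next theorem shows that the guarantee in (ii) cannot be improved.

**Theorem 3.** Let $\theta>0$ and $k^{50}/T\le r\le T^{-\gamma}$ for some $\gamma>1/4$. Let $\omega:[0,1]\to[K^{-1},K]$ have total variation at most $K$. Denote by $\mathcal A_T(\theta)$ the set of processes satisfying Assumptions 2 and 3 with this $r$, with $\sigma_t=\omega(t/T)$, and with $\theta_T\ge\theta$ almost surely. Then
$$
\lim_{T\to\infty}\ \inf_{\mathcal A_T(\theta)}E\varphi_T=\Phi(\theta-z_\alpha),
$$
and every sequence of tests $\varphi_T'$ with $\limsup_T\sup_{\mathcal N_T(0)}E\varphi'_T\le\alpha$ satisfies
$$
\limsup_{T\to\infty}\ \inf_{\mathcal A_T(\theta)}E\varphi'_T\le\Phi(\theta-z_\alpha).
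$$

The competing tests may use $r$, $\theta$ and $\omega$. For constant $\omega$, the least favourable alternative is Evans's bubble (3) with $\pi=1/2$ and a Gaussian fundamental. Hence a test designed for that single alternative can do no better against it than $\varphi_T$ does against the whole class.

## 4 The Case of Unknown Drift

The test $\varphi_T$ can also reject because the fundamental has a positive drift or reverts to a mean. Hamilton and Whiteman (1985) stressed that unobserved fundamentals can imitate a bubble. We now enlarge the null hypothesis to $\mathcal N_T(k)$. This allows any predictable drift up to $k$ per period, whether it comes from trends, time-varying risk premia, serial correlation or mean reversion.

In this section $k\ge\log T$. Put $L=T^{1/4}$, $\ell'=\lfloor L/k\rfloor$ and $\Lambda=\{2^{-j}:0\le j\le\log_2T\}$. We use the weight sequences
$$
w_t=\frac{1\{D_t(\ell')\ge4L\}}{D_t(\ell')}\tag{4}
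$$
and, for integers $1\le s,c\le T$,
$$
w_t=\frac{1\{t\ge s,\ c+y_t-y_s\ge L\}}{c+y_t-y_s},\tag{5}
$$
each understood as zero when its indicator is zero. The weights (4) accumulate evidence over many short episodes, and the weights (5) follow one long episode.

For $\lambda\in\Lambda$ let $Y_t=\lambda w_{t-1}(\Delta y_t-k)$. The test $\psi_T$ rejects if
$$
\sum_{j\le t}\big(Y_j/k-Y_j^2\big)\ge k^2\tag{6}
$$
for some $t\le T$, some $\lambda\in\Lambda$ and one of these weight sequences.

**Theorem 4.** (i) $\sup_{\mathcal N_T(k)}E\psi_T\to0$.

(ii) Let Assumption 2 hold with $r\ge T^{-\gamma}$ for some $0<\gamma<1/4$, and let $B_0\le L$. Suppose that, with probability tending to one,
$$
\max_{t\le T}|\Delta f_t|\le k\qquad\text{and}\qquad\sum_{t=0}^{T-1}(B_t\wedge1)\ge T/k .\tag{7}
$$
Then $E\psi_T\to1$.

(iii) Let $r\le T^{-\gamma}$ for some $\gamma>1/4$. Let $f$ be a standard Gaussian random walk, and let $B$ be an independent Evans bubble with $\pi=1/2$ and fixed $b>0$. For every $\mu>0$, the total variation distance between the law of $y=f+B$ and the set $\mathcal N_T(\mu)$ tends to zero.

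In (ii) the fundamental is an arbitrary adapted process subject only to (7). The process in (iii) satisfies every condition of (ii) except the one on $r$, and no test has limiting power against it above its size. The exponent $1/4$ is therefore sharp.

## 5 The Supremum ADF Tests under a Rational Bubble

Consider the SADF and GSADF statistics without lags, with a fixed minimum window fraction $\tau_0\in(0,1)$. The data may be demeaned either by the window mean or by $y_0$.

**Proposition 1.** Let $y=f+B$, where $f$ is a random walk with $f_0=0$ and i.i.d. centred increments of finite variance. Let $B$ be Evans's bubble with fixed $b>0$, $r>0$ and $\pi\in(0,1)$. Then
$$
\liminf_{T\to\infty}P(SADF<0)\ge\frac1{\lceil1/\tau_0\rceil},\qquad
\liminf_{T\to\infty}P(GSADF<0)\ge\frac1{\lceil2/\tau_0\rceil!}.
$$

Both tests are thus inconsistent for any nonnegative critical values, including data-dependent ones. With $\tau_0=0.1$, the limiting power of SADF is at most $0.9$, however large $b$ and $r$ are. The cause is the heavy tail of a rational bubble (Lux and Sornette, 2002): one early collapse can dominate every regression that contains it. The bound for GSADF is numerically tiny, and the proposition does not cover $\tau_0\to0$.

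By contrast, Theorems 2 and 4 show that $\varphi_T$ and $\psi_T$ are both consistent against these processes when, for example, $f$ is Gaussian.

## 6 Conclusion

Rational bubbles can be detected without a model of their collapses and without restricting volatility under the null hypothesis. With a known fundamental drift and a small interest rate, the best guaranteed power is $\Phi(\theta-z_\alpha)$, and one test attains it for every volatility function of bounded variation. With an unknown drift, persistent bubbles are all detectable when $r$ is polynomially larger than $T^{-1/4}$. When $r$ is polynomially smaller, Evans's bubble is undetectable.

These results are asymptotic. The powers of $k$ were chosen to shorten the proofs and are not finite-sample recommendations, and we report no simulations. Practical calibration and the behaviour at $r\asymp T^{-1/4}$ remain open.

## A Appendix: Proofs

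The letter $C$ denotes positive constants that do not depend on $T$, and $T$ is taken large throughout. Uniform statements are proved along arbitrary sequences of processes. We use three standard inequalities.

- *Ville:* a nonnegative supermartingale starting at one reaches $a$ with probability at most $1/a$.
- *Paley–Zygmund:* $P(Y^2>EY^2/2)\ge(EY^2)^2/(4EY^4)$.
- *Lenglart:* a stopped sum of nonnegative adapted terms is $O_p(a_T)$ if its compensator is. The maximum of a stopped martingale is $O_p(a_T^{1/2})$ if its predictable variation is $O_p(a_T)$. The same holds with $o_p$.

We also use the elementary bound
$$
\log(1+x)\le x-\frac{x^2}{2(1+a)}\qquad(-1<x\le a,\ a\ge0).\tag{A.1}
$$

In $\mathcal N_T(\mu)$, any nonnegative predictable multiple $Y_t$ of $\Delta y_t-\mu$ satisfies
$$
E_{t-1}Y_t\le0,\qquad E_{t-1}Y_t^4\le8K(E_{t-1}Y_t^2)^2.\tag{A.2}
$$

**Lemma 1.** There is $a_0=a_0(K)>0$ such that (A.2) implies $E_{t-1}\exp(aY_t-Y_t^2)\le1$ for $0\le a\le a_0$.

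*Proof.* Drop the subscripts and put $v=EY^2$. For $a\le1$, Taylor's formula gives
$$
e^{aY-Y^2}\le e^{-Y^2}+aYe^{-Y^2}+Ca^2(Y^2\wedge1).
$$
By Paley–Zygmund, $E(1-e^{-Y^2})\ge(1-e^{-v/2})/(32K)\ge(v\wedge1)/C$. Since $Ye^{-Y^2}\le\min\{1,Y+|Y|^3\}$ and $E|Y|^3\le Cv^{3/2}$, we have $EYe^{-Y^2}\le C(v\wedge1)$. Hence $Ee^{aY-Y^2}\le1-(C^{-1}-Ca)(v\wedge1)$, which is at most one for small $a$. ∎

**Lemma 2.** Let Assumption 2 hold with $B_0\le H$, and put $x_t=B_t/(H+B_t)$. For every stopping time $\zeta\le T$,
$$
E\sum_{t\le\zeta}x_{t-1}^2R_t^2\le2(1+k)(EG_\zeta+\log2).
$$

*Proof.* By (A.1),
$$
\log\frac{H+B_t}{H+B_{t-1}}=\log(1+x_{t-1}R_t)\le x_{t-1}R_t-\frac{x_{t-1}^2R_t^2}{2(1+k)} .
$$
Summed up to $\zeta$, the left side is at least $-\log2$, because $B_\zeta\ge0$. The sum of the terms $x_{t-1}R_t$ has expectation $EG_\zeta$. ∎

### Proof of Theorem 1

The variables $X_t$ satisfy (A.2). By Lemma 1 and Ville's inequality, (R2) has probability at most $\exp(2-a_0k)\to0$.

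For (R1), put $v_t=E_{t-1}X_t^2$ and call the date $t$ *large* if $v_t>2/k^2$. At a large date, Paley–Zygmund gives $P(|X_t|>1/k\mid\mathcal F_{t-1})\ge1/(32K)$. Let $N$ count the large dates up to and including the first date with $|X_t|>1/k$, or up to $T$ if there is none. It follows that $EN\le32K$.

Let $S'_t$, $V'_t$ and $W_t$ be the sums of $X_s$, $X_s^2$ and $v_s$ over the dates $s\le t$ that are not large. On (R1),
$$
|S_{t^*}-S'_{t^*}|\le N/k,\qquad 1-1/k-N/k^2\le V'_{t^*}\le1 .
$$

Fix $\epsilon\in(0,1/2)$ and let $\vartheta$ be the last $t\le T$ with $W_t\le1+\epsilon$. This is a stopping time because $W$ is predictable. The martingale $V'-W$, stopped at $(\vartheta+1)\wedge T$, has variance $O(k^{-2})$ by (A.2). Therefore, outside an event of probability $o(1)$, (R1) implies
$$
t^*\le\vartheta,\qquad W_{t^*}\ge1-\epsilon,\qquad S'_{t^*}\ge z_\alpha-\epsilon.\tag{A.3}
$$

Choose a smooth nondecreasing function $\chi$ equal to $0$ below $z_\alpha-3\epsilon^{1/4}$ and to $1$ above $z_\alpha-2\epsilon^{1/4}$. With $Z$ standard normal, set
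$$
h(s,v)=E\chi\big(s+\sqrt{1+\epsilon-v}\,Z\big),\qquad 0\le v\le1+\epsilon .
$$
Then $h_v+h_{ss}/2=0$, $h_s\ge0$, and all derivatives of $h$ are bounded. At a date $t\le\vartheta$ that is not large, Taylor's formula and (A.2) give
$$
E_{t-1}h(S'_t,W_t)-h(S'_{t-1},W_{t-1})\le C_\epsilon v_t^{3/2}\le 2C_\epsilon v_t/k .
$$
At large dates $h(S'_t,W_t)$ does not move. Summing yields
$$
Eh(S'_{t^*\wedge\vartheta},W_{t^*\wedge\vartheta})\le h(0,0)+o(1).
$$
On (A.3), the variable inside the expectation is at least $\Phi(\epsilon^{-1/4}/\sqrt2)$. Hence
$$
\limsup_T P(\text{R1})\le\frac{1-\Phi\big((z_\alpha-3\epsilon^{1/4})/\sqrt{1+\epsilon}\big)}{\Phi(\epsilon^{-1/4}/\sqrt2)} .
$$
Let $\epsilon\downarrow0$. ∎

### Proof of Theorem 2

*Step 1: the weights track the bubble.* Let $\zeta$ be the first $t\le T$ at which either $G_t\ge2k^{11}$, or $|f_t-f_s|>H/4$ for some $s\in[(t-\ell)^+,t]$. Put $\zeta=T$ if there is no such date. Apply the inequalities of Doob and Burkholder on $O(T/\ell)$ blocks of length $2\ell$. They show that the second event ever occurs with probability at most $CT\ell/H^4\le C/k$. Since $\rho_t\le k$, we also have $G_\zeta\le3k^{11}$.

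Let $t<\zeta$. The window $[(t-\ell)^+,t]$ contains a date $s$ with $B_s\le H/4$. If $t\le\ell$, take $s=0$. If $t>\ell$ and there were no such date, then $G_t\ge r\ell/5>2k^{11}$, a contradiction. Consequently
$$
B_t-H/2\le D_t(\ell)\le B_t+H/4 .
$$
With $x_t$ as in Lemma 2, this gives, for $t<\zeta$,
$$
w_t=1\ \text{ if }B_t\le\tfrac34H,\qquad
\tfrac34Hx_t\le B_t\wedge\tfrac34H\le w_tB_t\le3Hx_t.\tag{A.4}
$$

*Step 2: the weighted bubble has negligible variation.* By (A.4) and Lemma 2,
$$
E\sum_{t\le\zeta}(w_{t-1}\Delta B_t)^2\le CH^2k^{12}=CTk^{-6}.\tag{A.5}
$$
Each date with $w_{t-1}<1$ adds at least $3r/7$ to $G$. Thus there are at most $7k^{11}/r\le7Tk^{-39}$ such dates up to $\zeta$. Since $u_t-\Delta f_t=w_{t-1}\Delta B_t-(1-w_{t-1})\Delta f_t$, we obtain
$$
\sum_{t\le\zeta}(u_t-\Delta f_t)^2=O_p(Tk^{-6}).\tag{A.6}
$$

*Step 3: the volatility estimator.* Let $\bar\sigma_t^2=n^{-1}\sum_{s=t-n+1}^t\sigma_s^2$. Doob's inequality gives $\max_t|\sum_{s\le t}\{(\Delta f_s)^2-\sigma_s^2\}|=O_p(\sqrt T)$. Together with (A.6) and the triangle inequality in $\mathbb R^n$, this yields
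$$
\max_{n\le t\le\zeta}|\hat\sigma_t-\bar\sigma_t|=O_p(k^{-3/2}).
$$
Assumption 3(a) gives $\sum_{t>n}E|\bar\sigma_{t-1}-\sigma_t|\le C\sqrt{nT}\le CTk^{-3/2}$. Put $q_t=\sigma_t/\hat\sigma_{t-1}$, and note that $q_t\le1$ for $t\le n$. Then
$$
\max_{t\le\zeta}q_t=O_p(1),\qquad\frac1T\sum_{t\le\zeta}|q_t-1|=O_p(k^{-3/2}).\tag{A.7}
$$

Now write $X_t=q_te_t/\sqrt T+(u_t-\Delta f_t)/(\hat\sigma_{t-1}\sqrt T)$. By (A.6) and $\hat\sigma_{t-1}\ge1/k$, the squares of the second terms sum to $O_p(k^{-4})$ up to $\zeta$. By (2), $\max_t|e_t|=O_p(T^{1/4})$ and $\max_t|\sum_{s\le t}(e_s^2-1)|=O_p(\sqrt T)$. By (A.7) and Lenglart's inequality, $T^{-1}\sum_{t\le\zeta}|q_t^2-1|e_t^2=O_p(k^{-3/2})$. Hence
$$
\max_{t\le\zeta}|X_t|=O_p(k^{-2}),\qquad\max_{t\le\zeta}|V_t-t/T|=O_p(k^{-3/2}).\tag{A.8}
$$

*Step 4: expansion of the statistic.* Decompose
$$
S_t=\sum_{s\le t}\frac{w_{s-1}q_se_s}{\sqrt T}+\sum_{s\le t}\frac{w_{s-1}B_{s-1}(R_s-\rho_s)}{\hat\sigma_{s-1}\sqrt T}+A_t,\qquad
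A_t=\sum_{s\le t}\frac{\rho_sw_{s-1}B_{s-1}}{\hat\sigma_{s-1}\sqrt T}.
$$
The second sum is a martingale whose variance at $\zeta$ is $O(k^{-4})$, by (A.5). For the first sum, Step 2 and (A.7) give $T^{-1}\sum_{s\le\zeta}(w_{s-1}q_s-1)^2=o_p(1)$. By Lenglart's inequality,
$$
S_t=T^{-1/2}\sum_{s\le t}e_s+A_t+o_p(1)\qquad\text{uniformly in }t\le\zeta.\tag{A.9}
$$

*Step 5: conclusion.* We may discard the event that the bound on $f$ in Step 1 ever fails.

If $G_T\ge2k^{11}$, then $G_\zeta\ge2k^{11}$, and (A.4) gives
$$
A_\zeta\ge\frac{3HG_\zeta}{4k\sqrt T}\ge\frac32k .
$$
By (A.8) and (A.9), (R2) then holds at $t=\zeta$ outside an event of probability $o(1)$. This proves (i).

If $G_T<2k^{11}$, then $\zeta=T$. By (A.8), outside an event of probability $o(1)$, we have $(1-2/k)T\le t^*\le T$ and $\max_t|X_t|\le1/k$. Assumption 3(b) implies $\tfrac34H\sqrt T\rho_t/\sigma_t\ge\sqrt k$. Hence (A.4) and (A.7) give
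$$
A_{t^*}\ge\frac1T\sum_{t\le t^*}q_t\min\Big\{\frac{\sqrt T\rho_tB_{t-1}}{\sigma_t},\sqrt k\Big\}
\ge\theta_T-\sqrt k\Big(\frac2k+\frac1T\sum_{t\le T}|q_t-1|\Big)=\theta_T-o_p(1).
$$
Doob's inequality on the last $2T/k$ dates gives $T^{-1/2}\sum_{t\le t^*}e_t=Z_T+o_p(1)$. By (A.9), $S_{t^*}\ge Z_T+\theta_T-o_p(1)$. Together with (i), this proves (ii). ∎

### Proof of Theorem 3

Theorem 2(ii) gives $\liminf_T\inf_{\mathcal A_T(\theta)}E\varphi_T\ge\Phi(\theta-z_\alpha)$. By Theorem 1, it remains only to prove the bound for $\varphi'_T$.

*The alternative.* Fix $\theta'>\theta$. Put $\bar b_t=\theta'\sigma_t/(r\sqrt T)$ for $1\le t\le T$, and $\bar b_{T+1}=\bar b_T$. Define the deterministic floor
$$
b_0=\bar b_1,\qquad b_t=\min\{(1+r)b_{t-1},\bar b_{t+1}\}.
$$
Under the law $P_1$, let the $\Delta f_t\sim N(0,\sigma_t^2)$ and the $\xi_t$, uniform on $\{0,2\}$, all be independent. Set $B_0=b_0$ and
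$$
B_t=b_t+\xi_tU_t,\qquad U_t=(1+r)B_{t-1}-b_t\ge0 .
$$
Then $\rho_t=r$, $R_t\le1+2r$ and $B_0\le\theta'K\sqrt T/k^{50}$. So Assumptions 2 and 3 hold.

We have $b_{t-1}=\min_{0\le j<t}(1+r)^j\bar b_{t-j}$. Only indices with $(1+r)^j\le K^2$, and hence $j\le C/r$, can attain this minimum. As $\omega$ has bounded variation, $\sum_t(1-b_{t-1}/\bar b_t)\le C/r=o(T)$. Since $B_t\ge b_t$, it follows that $\theta_T\ge\theta'-o(1)$ surely. Thus $P_1\in\mathcal A_T(\theta)$ for large $T$.

Put $\Gamma_t=B_t-b_t$ and $d_t=(1+r)b_{t-1}-b_t\ge0$, so that $U_t=(1+r)\Gamma_{t-1}+d_t$ and $\Gamma_0=0$. For fixed $p\in(0,1)$, subadditivity of $x^p$ gives, under $P_1$,
$$
E\Gamma_t^p\le2^{p-1}\{(1+r)^pE\Gamma_{t-1}^p+d_t^p\}.
$$
Since $r\to0$, the factor $2^{p-1}(1+r)^p$ is eventually bounded away from one. Hence
$$
\sum_tE\Gamma_t^p\le C\sum_td_t^p.\tag{A.10}
$$
Moreover, $\sum_td_t\le b_0+r\sum_tb_{t-1}\le C\sqrt T$. By Hölder's inequality, the right side of (A.10) is at most $CT^{1-p/2}$.

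*Removing the drift above the floor.* Under $P_1$, the conditional mean of $\Delta y_t$ is $rb_{t-1}+r\Gamma_{t-1}$. Define a law $P_2$ by changing the conditional distributions as follows, keeping $\Delta f_t$ and $\xi_t$ conditionally independent.

- If $\Gamma_{t-1}\le1$, give $\Delta f_t$ the mean $-r\Gamma_{t-1}$.
- If $\Gamma_{t-1}>1$, *tilt the coin*: give $\xi_t=2$ the probability $\frac12-r\Gamma_{t-1}/(2U_t)$.

Under $P_2$, the conditional mean of $\Delta y_t$ is $rb_{t-1}$. The first change has conditional Kullback–Leibler divergence at most $K^2r^2\Gamma_{t-1}^2/2$. The second has divergence at most $-\frac12\log(1-r^2)\le r^2$, because $U_t\ge\Gamma_{t-1}$. By the chain rule and (A.10),
$$
KL(P_1\|P_2)\le Cr^2\sum_tE_{P_1}\Gamma_{t-1}^p\le CT^{1-p/2-2\gamma}.
$$
This tends to zero for $p$ close to one. By Pinsker's inequality, the total variation distance between $P_1$ and $P_2$ tends to zero.

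*The null.* Obtain $P_0$ from $P_2$ by subtracting a further $rb_{t-1}$ from the mean of $\Delta f_t$. Under $P_0$, $y$ is a martingale. Its increment is conditionally the sum of a Gaussian variable and an independent centred two-point variable with probabilities in $[1/4,3/4]$. Both have kurtosis at most $3$, and so does their sum. Thus $P_0\in\mathcal N_T(0)$.

The laws $P_0$ and $P_2$ differ by a deterministic shift of independent Gaussian innovations. The squared standardized length of this shift is $\sum_t(rb_{t-1}/\sigma_t)^2\le\theta'^2$. The Neyman–Pearson lemma gives
$$
E_{P_2}\varphi'_T\le\Phi\{\Phi^{-1}(E_{P_0}\varphi'_T)+\theta'\}.
$$
Hence $\limsup_TE_{P_1}\varphi'_T\le\Phi(\theta'-z_\alpha)$. Let $\theta'\downarrow\theta$. ∎

### Proof of Theorem 4

**(i)** Each sequence $Y_t$ satisfies (A.2), and $1/k\le a_0$ for large $T$. Lemma 1, Ville's inequality and a union bound give
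$$
E\psi_T\le(T^2+1)(1+\log_2T)e^{-k^2}\to0 .
$$

**(ii)** Since $r$ is only a lower bound on $\rho_t$, we may take $r=T^{-\gamma}$. We first establish two events whose probabilities tend to one.

*A uniform lower bound on weighted returns.* For each weight sequence put
$$
\beta_t=w_{t-1}B_{t-1}\,1\{1/2\le w_{t-1}B_{t-1}\le2\},\qquad
I_t=\sum_{j\le t}\beta_jR_j,\qquad Q_t=\sum_{j\le t}\beta_j^2R_j^2 .
$$
We have $e^{-x-x^2}\le1-x$ for $x\le1/2$. Hence, for $0<\eta\le1/(4k)$, the process $\exp(\eta r\sum_{j\le t}\beta_j-\eta I_t-\eta^2Q_t)$ is a supermartingale. By the same union bound as in (i), with probability tending to one,
$$
I_t\ge r\sum_{j\le t}\beta_j-\eta Q_t-k^2/\eta\tag{A.11}
$$
for all $t$, all weight sequences and all $\eta\in\Lambda$ with $\eta\le1/(4k)$.

*The bubble is often high.* Call the date $t$ *high* if $B_{t-1}\ge8L$. Put $M=8(1+k)L$ and $N_0=rT/(k^3L)$. The increment of $B_t\wedge M$ is at least $-M$ at a high date. At any other date $B_t\le M$, so the increment has conditional mean at least $rB_{t-1}$.

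Let $\zeta$ be the $\lceil N_0\rceil$-th high date, or $T$ if there are fewer high dates. Optional stopping gives
$$
rE\sum_{t\le\zeta}B_{t-1}1\{t\text{ is not high}\}\le M(N_0+2).
$$
If (7) holds and there are fewer than $N_0$ high dates, this sum is at least $T/k-N_0\ge T/(2k)$. By Markov's inequality, that event has probability at most $Ck^2LN_0/(rT)=C/k$.

From now on we argue pathwise on the event that (7) and (A.11) hold and there are at least $N_0$ high dates. On this event, $f$ moves by at most $L$ over $\ell'$ periods.

*Case 1: $B_u>3L$ for all $u$ in some interval $[s,s+\ell']\subset[0,T]$.* Take the smallest such $s$. Then $s\ge1$ and $B_{s-1}\le3L$, so $B_s\le3(1+k)L$. Use the weights (5) with this $s$ and $c=\lceil B_s\rceil$, and evaluate all sums at $t=s+\ell'$.

On $[s,t]$, the observable process $\hat B_u=c+y_u-y_s$ satisfies $|\hat B_u-B_u|\le L+1$. Hence $\hat B_u\ge L$ and $\beta_{u+1}=B_u/\hat B_u\in[1/2,2]$. Its returns $\hat R_u=\Delta\hat B_u/\hat B_{u-1}$ lie in $(-1,2k+1]$ and satisfy
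$$
\sum_{u=s+1}^t|\hat R_u-\beta_uR_u|\le\ell'k/L\le1 .
$$
Summing (A.1) for these returns gives
$$
\sum_{u=s+1}^t\hat R_u^2\le(4k+4)\Big\{\sum_{u=s+1}^t\hat R_u+\log(\hat B_s/\hat B_t)\Big\}.
$$
Since $\hat B_s/\hat B_t\le Ck$, it follows that $Q_t\le Ck(I_t+k)$.

Insert this in (A.11) with $\eta\in[k^{-2}/2,k^{-2}]$. We obtain $(1+C/k)I_t\ge r\ell'/2-3k^4$. As $r\ell'=T^{1/4-\gamma-o(1)}$, we conclude that $I_t\ge r\ell'/4$, which exceeds every fixed power of $k$.

Finally, $Y_u=\lambda(\beta_uR_u+\delta_u)$ with $\sum_u|\delta_u|\le2\ell'k/L\le2$. For $\lambda\in[k^{-3}/2,k^{-3}]$, the left side of (6) is at least
$$
\lambda(I_t-2)/k-2\lambda^2(Q_t+4)\ge\lambda I_t/(2k)\ge k^2 .
$$

*Case 2: there is no such interval.* Every window $[(t-\ell')^+,t]$ then contains a date $u$ with $B_u\le3L$. Hence
$$
B_t-4L\le D_t(\ell')\le B_t+L .
$$
Use the weights (4), and let $N$ be the number of dates with $w_{t-1}>0$. At these dates $w_{t-1}B_{t-1}\in[3/4,2]$. Every high date is one of them, so
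$$
r^2N\ge r^2N_0=T^{3/4-3\gamma}/k^3,
$$
which exceeds every fixed power of $k$.

We have $Q_T\le4k^2N$. Taking $\eta\in[r/(32k^2),r/(16k^2)]$ in (A.11) gives $I_T\ge rN/4-32k^4/r$. At the $N$ dates in question, $Y_t=\lambda(\beta_tR_t+\delta_t)$ with $|\delta_t|\le k/L=o(r)$. At all other dates $Y_t=0$. Therefore
$$
\sum_tY_t\ge\lambda rN/8,\qquad\sum_tY_t^2\le10\lambda^2k^2N .
$$
For $\lambda\in[r/(320k^3),r/(160k^3)]$, the left side of (6) at $t=T$ is at least $\lambda rN/(16k)\ge r^2N/(Ck^4)\ge k^2$.

Each interval specified for $\eta$ or $\lambda$ contains a point of $\Lambda$. So $\psi_T=1$ in both cases.

**(iii)** Use the notation of the proof of Theorem 3 with $b_t\equiv b$, so that $d_t=rb$. Let $P_1$ be the given law. Obtain $P_0$ by tilting the coin exactly when $r\Gamma_{t-1}>\mu/2$, and make no other change. Under $P_0$, the conditional mean of $\Delta y_t$ is at most $rb+\mu/2\le\mu$, and its conditional kurtosis is at most $3$. Thus $P_0\in\mathcal N_T(\mu)$. By Markov's inequality and (A.10),
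$$
KL(P_1\|P_0)\le r^2\sum_tP_1\Big(\Gamma_{t-1}>\frac{\mu}{2r}\Big)\le Cr^{2+2p}T .
$$
Since $\gamma>1/4$, this tends to zero for $p$ close to one. Pinsker's inequality completes the proof. ∎

### Proof of Proposition 1

Put $g=(1+r)/\pi$, $c=b(1-\pi)/(1+r-\pi)$, $x=b-c>0$ and $\tilde B_t=B_t-c$. Then $\tilde B_t=g\tilde B_{t-1}$ when $\xi_t>0$, and $\tilde B_t=x$ at a collapse. Hence $P(\tilde B_t>u)\le Cu^{-\kappa}$, where $\kappa=\log(1/\pi)/\log g<1$. Let $M_T=T^{1/\kappa}\ge T$. Truncation at multiples of $M_T$ shows that $\sum_{t\le T}\tilde B_t=O_p(M_T)$.

The ADF statistic on a window $(t_1,t_2]$ has the sign of $\sum(y_{t-1}-\bar y)\Delta y_t$, where $\bar y$ is the window mean or $y_0$. Uniformly over admissible windows and dates,
$$
|c+f_t-\bar y|=O_p(\sqrt T+M_T/T),\qquad|\Delta f_t|=O_p(\sqrt T).
$$
Also $\sum|\Delta\tilde B_t|=O_p(M_T)$ and $\sum|\Delta f_t|=O_p(T)$. Therefore, uniformly,
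$$
\sum(y_{t-1}-\bar y)\Delta y_t=\sum\tilde B_{t-1}\Delta\tilde B_t+O_p(M_T^2T^{-1/2}).
$$

At a growth step, $(g+1)\tilde B_{t-1}\Delta\tilde B_t=\tilde B_t^2-\tilde B_{t-1}^2$. At a collapse, the left side is at most $\tilde B_t^2-\tilde B_{t-1}^2-g\tilde B_{t-1}^2+(g+1)x\tilde B_{t-1}$. So if the window contains a collapse from a level $B^*\ge\tilde B_{t_2}$, then
$$
(g+1)\sum(y_{t-1}-\bar y)\Delta y_t\le-(g-1)B^{*2}+O_p(M_T^2T^{-1/2}).\tag{A.12}
$$

Split the sample into $J$ consecutive blocks of length $\lfloor T/J\rfloor$, leaving fewer than $J$ dates at the end. Let $N_j$ be the length of the longest run of nonzero $\xi_t$ in block $j$. The $N_j$ are i.i.d., and $N_j/\log_{1/\pi}T\to1$ in probability (Erdős and Rényi, 1970). Runs that touch a block boundary or the leftover dates have length $O_p(1)$. Thus, with probability tending to one, the following all hold:

- the maximum of $\tilde B$ over block $j$ is $xg^{N_j}=M_TT^{o_p(1)}$;
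- the collapse from this maximum occurs within block $j$;
- the values of $\tilde B$ at the leftover dates are smaller than all these maxima.

When $B^*$ is one of these maxima, the right side of (A.12) is negative with probability tending to one.

For SADF take $J=\lceil1/\tau_0\rceil$. Every window contains block 1. On the event $N_1=\max_jN_j$, which has probability at least $1/J$, (A.12) applies to every window with $B^*=xg^{N_1}$.

For GSADF take $J=\lceil2/\tau_0\rceil$. Every window contains a complete block $j$ and ends in that block or later. On the event $N_1\ge\dots\ge N_J$, which has probability at least $1/J!$, (A.12) applies to every window with the corresponding $B^*=xg^{N_j}$. ∎
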